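\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Orb}{{\rm Orb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title[One scrambled pair implies chaos: an elementary proof]{For graph maps, an elementary way from one scrambled pair to a Cantor scrambled set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ruette and Snoha proved that a continuous selfmap of a finite graph with a scrambled pair has a Cantor $\delta$-scrambled set for some $\delta>0$. Their argument rests on Blokh's structure theory, on the theorem that positive entropy implies Li-Yorke chaos, and on the interval case, due to Kuchta and Sm\'\i tal. We give a short proof from first principles which uses none of these. Its main tool is the fact that the connected subsets of a graph have a bounded number of boundary points.
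\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $(X,f)$ be a \emph{dynamical system}, that is, a compact metric space $X$ with metric $d$ together with a continuous map $f\colon X\to X$. For a point $x\in X$ we abbreviate $f^n(x)$ to $x_n$, and we do the same for points named $y$ and $z$. The limit points of the \emph{trajectory} $(x_n)_{n\ge0}$ form the \emph{$\omega$-limit set} $\omega_f(x)$, which satisfies $f(\omega_f(x))=\omega_f(x)$. For $A\subseteq X$ we put $\Orb_f(A)=\bigcup_{n\ge0}f^n(A)$.

\begin{definition}
Given $\delta>0$, two points $x,y\in X$ form a \emph{$\delta$-scrambled pair} when
$$
\liminf_{n\to+\infty}d(x_n,y_n)=0\quad\text{and}\quad
\limsup_{n\to+\infty}d(x_n,y_n)\ge\delta .
$$
They form a \emph{scrambled pair} when this holds for at least one $\delta>0$. A set is \emph{$\delta$-scrambled} when any two distinct points of it form a $\delta$-scrambled pair.
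\end{definition}

By a \emph{graph} we mean a continuum (a non-empty compact connected metric space) which is the union of finitely many arcs, its \emph{edges}, such that different edges can meet only at their endpoints. A continuous selfmap of a graph is called a \emph{graph map}.

Kuchta and Sm\'\i tal \cite{KS} discovered that an interval map with a single scrambled pair already has a Cantor $\delta$-scrambled set, and Kuchta \cite{K} extended this to the circle. The case of graphs, raised in \cite{BHuS}, was settled by the following theorem.

\begin{theorem}[Ruette, Snoha \cite{RS}]\label{theo:main}
Every graph map with a scrambled pair has a Cantor $\delta$-scrambled set for some $\delta>0$.
\end{theorem}

The proof in \cite{RS} goes through the classification of infinite $\omega$-limit sets. For solenoids, the problem is reduced to the theorem of Kuchta and Sm\'\i tal. For the other types, Blokh's almost conjugacy theorem \cite{B1} and his results on transitive graph maps \cite{B0} show that either the entropy is positive, in which case the theorem of Blanchard, Glasner, Kolyada and Maass \cite{BGKM} applies, or the dynamics is essentially an irrational rotation, which is incompatible with a scrambled pair. The later treatments of scrambled pairs on graphs that we know of \cite{R,LOYZ,LLO} rely on the same classification.

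The purpose of this note is to prove Theorem~\ref{theo:main} directly, without quoting any result from one-dimensional dynamics or entropy theory. In particular, the interval and circle cases are proved along the way. If $(x,y)$ is a scrambled pair, the sequence $(x_n,y_n)$ accumulates at some point $(z,z)$, and we only ask whether the orbit of $z$ is finite or infinite. One proposition deals with each answer.

\begin{proposition}\label{P:finite}
Let $f$ be a graph map. If an infinite $\omega$-limit set of $f$ contains a periodic orbit, then $f$ has a Cantor $\delta$-scrambled set for some $\delta>0$.
\end{proposition}

\begin{proposition}\label{P:infinite}
Let $f\colon G\to G$ be a graph map and $x,y\in G$. Suppose that the sequence $(x_n,y_n)$ has a limit point $(z,z)$ such that the orbit of $z$ is infinite. Then $f$ has a Cantor $\delta$-scrambled set whenever $0<\delta<\limsup_{n\to+\infty}d(x_n,y_n)$.
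\end{proposition}

In both cases we find a set which is stretched over two distant arcs, whose images later overlap in a very small set of the same kind. For Proposition~\ref{P:infinite} the overlap comes from counting boundary points: two continua which pass close to sufficiently many of the points $z_n$ must share a neighborhood of one of them.

\smallskip

Several ingredients have a history. Building scrambled sets from chains of coverings, as in Lemma~\ref{lem:cantor}, is the classical method of \cite{LY,Sm,JaSm}. Lemma~\ref{lem:stay} is a variant of the Butler--McGehee lemma (see \cite{YR}) and of Sharkovsky's theorem that a periodic orbit cannot be isolated in a larger $\omega$-limit set \cite{Sh}. We obtain Proposition~\ref{P:finite} by constructing a horseshoe. That one exists is known: this is due to Sharkovsky on the interval, and on graphs it follows from Blokh's theory and \cite{LM}; see \cite{HM,M}. Our construction starts from the standard remark, also used in \cite{RS}, that the orbit of a continuum which meets one of its images has finitely many components. Finally, the overlap in Proposition~\ref{P:infinite} has a counterpart for Sm\'\i tal's non-separable points of zero entropy interval maps \cite{Sm}; see \cite[Lemma~4.12]{L}, where it is derived with the help of periodic points. What we believe to be new is the division into these two cases and the direct proofs of the two propositions.

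\medskip

Section~\ref{S:prelim} contains three elementary lemmas. Proposition~\ref{P:finite} is proved in Section~\ref{S:finite}, and Proposition~\ref{P:infinite} and Theorem~\ref{theo:main} in Section~\ref{S:graphs}.

\section{Preliminaries on graphs, coverings and $\omega$-limit sets}\label{S:prelim}

\subsection{Connected subsets of a graph}
We order each edge of a graph $G$ by identifying it with a real interval. Every point of $G$ has arbitrarily small neighborhoods which are continua. From now on, $\beta$ denotes four times the number of edges of $G$.

\begin{lemma}\label{lem:graph}
Let $K$ be a connected subset of a graph $G$.
\begin{enumerate}
\item The set $K$ has at most $\beta$ boundary points.
\item If $K$ meets each member of a family of pairwise disjoint connected sets, then it contains all but at most $\beta$ of them.
\item Let $E$ be a subarc of an edge and let $I,M,I'$ be disjoint subarcs of $E$, with $M$ between $I$ and $I'$. If $K$ meets $M$ and $K\not\subseteq E$, then $K$ contains $I$ or $I'$.
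\end{enumerate}
\end{lemma}

\begin{proof}
If $u<v$ are points of one edge and neither belongs to $K$, then by connectedness $K$ is either contained in the open arc $(u,v)$ or disjoint from it. This gives (iii), since otherwise we could choose $u$ and $v$ in $I\setminus K$ and $I'\setminus K$. It also shows that the trace of $K$ on an edge is an interval or the complement of an interval (possibly empty or degenerate). Hence each edge carries at most two boundary points of $K$ besides its endpoints, which gives (i). A connected set which meets both $K$ and its complement contains a boundary point of $K$, so (ii) follows from (i).
\end{proof}

\subsection{Coverings which produce a Cantor scrambled set}
We say that $A$ \emph{covers} $B$ if $f^n(A)\supseteq B$ for some $n\ge1$. This relation is transitive.

\begin{lemma}\label{lem:cantor}
Let $(X,f)$ be a dynamical system, $\delta>0$, and $\WW$ a non-empty family of non-empty compact sets. Suppose that for each $W\in\WW$ there are compact sets $A,B$ such that
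\begin{enumerate}
\item $\dist(A,B)\ge\delta$ and $W$ covers $A\cup B$;
\item for each $\varepsilon>0$ there is $m\ge1$ such that $f^m(A)\cap f^m(B)$ contains a member of $\WW$ of diameter less than $\varepsilon$.
\end{enumerate}
Then $f$ has a Cantor $\delta$-scrambled set.
\end{lemma}

\begin{proof}
Applying the hypothesis repeatedly, we get sets $W_k\in\WW$ with $\diam W_k\to0$, compact sets $A_k^0,A_k^1$ with $\dist(A_k^0,A_k^1)\ge\delta$, and times $0=t_0<s_0<t_1<s_1<\cdots$ such that
$$
f^{s_k-t_k}(W_k)\supseteq A_k^i\quad\text{and}\quad
f^{t_{k+1}-s_k}(A_k^i)\supseteq W_{k+1}\qquad(k\ge0,\ i=0,1).
$$
Let $Y$ be the compact set of those $u$ for which $f^{t_k}(u)\in W_k$ and $f^{s_k}(u)\in A_k^0\cup A_k^1$ for all $k$. Define a continuous map $\pi\colon Y\to\{0,1\}^{\mathbb N}$ by $\pi(u)_k=i$ if $f^{s_k}(u)\in A_k^i$. Pulling points back along the inclusions above realizes any finite itinerary, so $\pi$ is onto by compactness.

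The sequences of the form $\alpha_0\,\alpha_0\alpha_1\,\alpha_0\alpha_1\alpha_2\cdots$, with $\alpha_j\in\{0,1\}$, make up an uncountable compact set $\Sigma$, any two elements of which differ in infinitely many places. If $\pi(u)$ and $\pi(v)$ are distinct elements of $\Sigma$, then $u$ and $v$ are within $\diam W_k$ of each other at every time $t_k$, and at least $\delta$ apart at infinitely many times $s_k$. It therefore suffices to find a Cantor subset of $\pi^{-1}(\Sigma)$ on which $\pi$ is injective.

Call a compact set $L\subseteq\pi^{-1}(\Sigma)$ large if $\pi(L)$ is uncountable. A large set $L$ has two large subsets, as small in diameter as we like, with disjoint images under $\pi$. Indeed, take disjoint closed neighborhoods of two condensation points of $\pi(L)$, write their preimages in $L$ as finite unions of small compact sets, and keep one large piece of each. Iterating this splitting from $\pi^{-1}(\Sigma)$, with diameters tending to $0$, yields the required Cantor set.
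\end{proof}

\subsection{Periodic orbits inside an $\omega$-limit set}

\begin{lemma}\label{lem:stay}
Let $(X,f)$ be a dynamical system, $P$ a periodic orbit with $P\subsetneq\omega_f(x)$, and $O$ a neighborhood of $P$. Then infinitely many points of $\omega_f(x)$ have trajectories which eventually stay in $O$. In particular, every finite $\omega$-limit set is a periodic orbit.
\end{lemma}

\begin{proof}
Let $S\supseteq P$ be the set of these points, and suppose that it is finite. Since $f(\omega_f(x))=\omega_f(x)$, we have $f(S)=S$. Thus $f$ permutes $S$, and so it maps $S\setminus P$ to itself. Take a closed neighborhood $N\subseteq O$ of $P$ with $N\cap S=P$. Then $\omega_f(x)\not\subseteq N$, for otherwise $\omega_f(x)=N\cap S=P$.

So the trajectory of $x$ is outside $N$ infinitely often. It also makes arbitrarily long stays in $N$, because it accumulates on $P$. Hence there are times $n_j\to+\infty$ such that $x_{n_j}\notin N$ and $x_{n_j+1},\dots,x_{n_j+j}\in N$. Any limit point $c$ of $(x_{n_j})$ lies in $\omega_f(x)\setminus P$ and satisfies $f^i(c)\in N$ for all $i\ge1$. Therefore $c\in S\setminus P$ and $f(c)\in N\cap S=P$, a contradiction.
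\end{proof}

\section{A periodic orbit in an infinite $\omega$-limit set gives a horseshoe}\label{S:finite}

\begin{proof}[Proof of Proposition~\ref{P:finite}]
Let $\omega=\omega_f(x)$ be infinite and contain a periodic orbit $P$. The points $x_n$ are then pairwise distinct. Call a continuum a \emph{link} if it contains at least two of them. Since $\omega$ is infinite, we can choose arcs $I,M,I'\subseteq E$ as in Lemma~\ref{lem:graph}(iii) such that $E\cap P=\emptyset$ and each of $I,M,I'$ has a point of $\omega$ in its interior. Each of these three arcs contains infinitely many points $x_n$.

\smallskip\noindent\emph{Step 1. Every link covers $I$ or $I'$.}

Let $C$ be a link containing $x_n$ and $x_{n+k}$, where $k\ge1$. Since $C$ meets $f^k(C)$, the $k$ sets $\bigcup_{j\ge0}f^{i+jk}(C)$, $0\le i<k$, are connected. Their union $\Orb_f(C)$ thus has finite boundary by Lemma~\ref{lem:graph}(i). Its closure contains $\omega$, so $\Orb_f(C)$ contains all but finitely many points of $\omega$. By Lemma~\ref{lem:stay} with $O=G\setminus E$, it contains a point whose trajectory eventually avoids $E$. Hence $f^m(C)\not\subseteq E$ for all large $m$. On the other hand, $f^m(C)$ contains $x_{n+m}$, which lies in $M$ for infinitely many $m$. Lemma~\ref{lem:graph}(iii) now gives the claim.

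\smallskip\noindent\emph{Step 2. There is $J\in\{I,I'\}$ such that every link contained in $J$ covers $J$.}

If $I'$ covers $I$, then every link covers $I$ by Step~1, and we take $J=I$. Otherwise no link contained in $I'$ covers $I$, so each such link covers $I'$, and we take $J=I'$.

\smallskip

Let $\WW$ be the family of links contained in $J$. As the arc $J$ contains infinitely many points $x_n$, this family has members of arbitrarily small diameter, and it has two disjoint members $A$ and $B$. By Step~2, every member of $\WW$ covers $J\supseteq A\cup B$. In particular, there are $s,t\ge1$ with $f^s(A)\supseteq J\supseteq A$ and $f^t(B)\supseteq J\supseteq B$, whence
$$
f^{st}(A)\cap f^{st}(B)\supseteq J .
$$
So Lemma~\ref{lem:cantor} applies with $\delta=\dist(A,B)$.
\end{proof}

\section{From one scrambled pair to a Cantor scrambled set}\label{S:graphs}

We first treat the case of an infinite orbit, and then deduce the theorem.

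\begin{proof}[Proof of Proposition~\ref{P:infinite}]
Both $\omega_f(x)$ and $\omega_f(y)$ contain the infinite orbit of $z$, so the points $x_n$ are pairwise distinct, and so are the points $y_n$. Choose an infinite set $N$ of times along which $(x_n,y_n)$ converges to a pair $(a,b)$ with $d(a,b)>\delta$. After thinning out $N$, we may assume that $(x_n)_{n\in N}$ and $(y_n)_{n\in N}$ are strictly monotone sequences in arcs $U$ and $V$ respectively, where each of $U,V$ lies in one edge and $\dist(U,V)\ge\delta$.

Cut $N$ into consecutive blocks $N_1,N_2,\dots$ of $2\beta+1$ elements each. Let $A_i$ be the smallest subarc of $U$ containing $\{x_n\mid n\in N_i\}$, and $B_i$ the smallest subarc of $V$ containing $\{y_n\mid n\in N_i\}$. The arcs $A_1,A_2,\dots$ are pairwise disjoint and follow one another along $U$, and the same is true of $B_1,B_2,\dots$ along $V$.

Call a continuum a \emph{bridge} if it contains both $x_n$ and $y_n$ for some $n$. The next two steps show that Lemma~\ref{lem:cantor} applies to the family of all bridges, which proves the proposition.

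\smallskip\noindent\emph{Step 1. For all $i\ge1$ and $\varepsilon>0$, there is $m\ge1$ such that $f^m(A_i)\cap f^m(B_i)$ contains a bridge of diameter less than $\varepsilon$.}

The points $z_n$, $n\in N_i$, are distinct, so they have pairwise disjoint neighborhoods $D_n$ which are continua of diameter less than $\varepsilon$. Choose $m\ge1$ with $x_m$ and $y_m$ so close to $z$ that
$$
x_{m+n},\,y_{m+n}\in D_n\quad\text{for all }n\in N_i .
$$
Then each of the $2\beta+1$ sets $D_n$ is a bridge and meets both $f^m(A_i)$ and $f^m(B_i)$. By Lemma~\ref{lem:graph}(ii), each of these two continua contains all but at most $\beta$ of the sets $D_n$. Hence some $D_n$ lies in both.

\smallskip\noindent\emph{Step 2. Every bridge covers $A_i\cup B_i$ for some $i$.}

Say that a bridge with this property is \emph{good}. By Step~1, we can fix a bridge $W^*$ which is covered by $A_1$ and by $B_1$. Fix also a time $n_i\in N_i$ for each $i$.

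Let $W$ be a bridge containing $x_n$ and $y_n$. For $i\ge2$ such that $n_i>n$, the continuum
$$
K_i:=f^{n_i-n}(W)
$$
contains $x_{n_i}\in A_i$ and $y_{n_i}\in B_i$. In particular it is contained neither in $U$ nor in $V$. By Lemma~\ref{lem:graph}(iii), it contains $A_1$ or $A_{i+1}$, and it also contains $B_1$ or $B_{i+1}$. So either $K_i\supseteq A_{i+1}\cup B_{i+1}$, or $K_i$ contains one of $A_1,B_1$. This shows that
\begin{equation}\label{eq:alternative}
\text{every bridge is good or covers }W^*.
\end{equation}

As covering is transitive, it remains to prove that $W^*$ is good. By \eqref{eq:alternative} we may assume that $f^k(W^*)\supseteq W^*$ for some $k\ge1$. The continua $K_i$ associated with $W=W^*$ then satisfy $K_i\subseteq K_j$ whenever $i<j$ and $n_i\equiv n_j\pmod k$. Some residue class contains infinitely many $n_i$, so some $K_j$ meets both $A_i$ and $B_i$ for $2\beta+1$ different indices $i$. By Lemma~\ref{lem:graph}(ii) again, $K_j$ contains both $A_i$ and $B_i$ for one of these indices. Thus $W^*$ is good.
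\end{proof}

\medskip\noindent\textbf{Theorem~\ref{theo:main}.}
Every graph map with a scrambled pair has a Cantor $\delta$-scrambled set for some $\delta>0$.

\begin{proof}
Let $(x,y)$ be a scrambled pair of a graph map $f$. By compactness, the sequence $(x_n,y_n)$ has a limit point of the form $(z,z)$. If the orbit of $z$ is infinite, we apply Proposition~\ref{P:infinite}.

Otherwise the orbit of $z$ contains a periodic orbit, which lies in both $\omega_f(x)$ and $\omega_f(y)$. If these two sets were finite, then $\omega_{f\times f}(x,y)$ would be finite, hence a periodic orbit by Lemma~\ref{lem:stay}. Since it contains $(z,z)$, it would lie in the diagonal, and $d(x_n,y_n)$ would tend to $0$. This is impossible for a scrambled pair. So one of $\omega_f(x)$, $\omega_f(y)$ is infinite, and we apply Proposition~\ref{P:finite}.
\end{proof}

\end{document}
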